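\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline{\partial}{}}
\newcommand{\kk}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NNr}{\mathring{\mathcal{N}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
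\newcommand{\KK}{\mathcal{K}}
\newcommand{\er}{\mathring{\eta}}
\newcommand{\hr}{\mathring{h}}
\newcommand{\vr}{\mathring{v}}
\newcommand{\qr}{\mathring{q}}
\newcommand{\Fr}{\mathring{F}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ig}{\int_{\Gamma}}

\begin{document}
\title{\textbf{A Short Proof of Local Well-posedness and the Incompressible Limit\\ for Free-Boundary Compressible Elastodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motion of a three-dimensional compressible, inviscid, neo-Hookean medium with a free boundary. J.~Zhang \cite{Z} proved that, under the Rayleigh--Taylor sign condition, this problem is locally well-posed in $H^4$, with an energy estimate that loses no derivative and is uniform in the sound speed. We give a shorter proof. The approximate problem is obtained by appending two small constant columns to the deformation tensor. It has the same form as the original problem, and its linearization loses no derivative. One energy estimate therefore serves both to solve it and to remove the approximation. No tangential smoothing, correction term or Nash--Moser iteration is needed. The incompressible limit follows from the same estimate.
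\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An isentropic inviscid neo-Hookean medium that occupies a moving domain $\mathcal D_t$ is governed by
\begin{equation}\label{euler}
\rho D_tu=-\nabla p+\dive(\rho\FF\FF^\top),\qquad D_t\rho+\rho\dive u=0,\qquad D_t\FF_j=(\FF_j\cdot\nabla)u .
\end{equation}
Here $u$ is the velocity, $\rho$ the density, $p=p(\rho)$ the pressure, $\FF_1,\FF_2,\FF_3$ the columns of the deformation tensor, and $D_t=\p_t+u\cdot\nabla$. The boundary moves with $u$, and on it $p=0$ and $\rho=1$. The constraints $\dive(\rho\FF_j)=0$ in $\mathcal D_t$ and $\FF_j\cdot n=0$ on $\p\mathcal D_t$, where $n$ is the outer normal, are restrictions on the initial data.

\paragraph*{Enthalpy formulation}
Let $h=\int_1^\rho p'(r)r^{-1}dr$ and write $\log\rho=e(h)$. With summation over repeated indices, the first two equations become
\[
D_tu=-\nabla h+(\FF_j\cdot\nabla)\FF_j,\qquad e'(h)D_th+\dive u=0,
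\]
and $h=0$ on the boundary.

\paragraph*{Physical constraints}
At $t=0$ we assume the Rayleigh--Taylor sign condition
\begin{equation}\label{sign}
-\p_nh\ge c_0>0\quad\text{on the boundary}.
\end{equation}
As in \cite{Z}, the function $e$ is smooth and satisfies
\begin{equation}\label{eos}
0<e'\le A_1,\qquad |e^{(k)}|\le A_k(e')^k\quad(k\ge2).
\end{equation}
The sound speed is $(e')^{-1/2}$. We put $\la^2=e'(0)/A_1\in(0,1]$ and $e'=\la^2\beta$, so that $\la$ plays the role of the Mach number. Since $1/e'\ge1/A_1$ and $|(1/e')'|\le A_2$, we have $(e'(h)/e'(0))^{\pm1}\le1+A_1A_2|h|$. Hence
\begin{equation}\label{beta}
\beta(h)^{-1}+|\beta^{(k)}(h)|\le C_k(1+|h|)\qquad(k\ge0),
\end{equation}
where $C_0,\dots,C_4$ depend only on $A_1,\dots,A_5$. Only \eqref{beta} is used below.\footnote{We take $e$ to be defined on $\R$. An equation of state given only near the range of the initial enthalpy can be extended so that \eqref{beta} holds, and for a short time the solution does not see the extension.}

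\paragraph*{Compatibility conditions on initial data}
The equations determine $D_t^kh|_{t=0}$ from the data. The data are \emph{compatible up to order $m$} if these functions vanish on the boundary for $0\le k\le m$.

\subsection{History and Background}

For a compressible liquid without elasticity, Lindblad \cite{Li} proved local existence by Nash--Moser iteration. Lindblad and Luo \cite{LL} obtained estimates uniform in the sound speed, building on Christodoulou and Lindblad \cite{CL}. Solutions without loss of regularity have been constructed in several ways: through vanishing surface tension \cite{CHS,LZ}, by the tangential smoothing of Coutand and Shkoller \cite{CS,GLL}, through an evolution equation for the surface \cite{WZZ}, and recently by a regularized time discretization \cite{LRZ}.

For \eqref{euler}, Trakhinin \cite{T} proved local existence by Nash--Moser iteration, assuming either \eqref{sign} or that two columns of $\FF$ are non-collinear on the boundary. See \cite{LWZ} for the incompressible problem. The theorem considered here is due to Zhang \cite{Z}, whose proof is the only earlier one known to us. Following Gu and Wang \cite{GW}, Zhang mollifies the flow map on the boundary and extends it to the interior by an elliptic problem. This destroys a cancellation on the boundary, which is restored by a nonlocal correction term. The enthalpy is estimated through four differentiated wave equations, a technique used again in \cite{WZ} for a fixed wall. Separate estimates are then proved for the smoothed system, for its linearization, and for differences of iterates.

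\subsection{Reformulation in Lagrangian coordinates and main results}

We work in the setting of \cite{Z}. The initial domain is $\Omega=\T^2\times(-1,1)$, with boundary $\Gamma$ and outer normal $N=(0,0,\pm1)$. Let $\eta$ be the flow map, so that $\eta-\Id$ is periodic, and put
\[
v=\p_t\eta,\qquad a=(\p\eta)^{-1},\qquad J=\det\p\eta,\qquad \nabla_i=a^{li}\p_l,\qquad \nu_i=Ja^{li}N_l .
\]
From now on $\p$ is the Lagrangian derivative, $\dive$ and $\curl$ are formed with $\nabla$, and $h$ is the enthalpy composed with $\eta$. The initial columns $F^0_j$ define the time-independent vector fields
\[
X_j=F_j^0\cdot\p=F^0_{lj}\p_l,
\]
which are tangent to $\Gamma$. The last equation in \eqref{euler} is solved by $\FF_j\circ\eta=F_j:=X_j\eta$, and then $F_j\cdot\nabla=X_j$. The problem becomes
\begin{gather}
\p_t^2\eta-X_jX_j\eta+\nabla h=0,\qquad e'(h)\p_th+\dive v=0\quad\text{in }\Omega,\qquad h=0\quad\text{on }\Gamma,\label{sys}\\
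(\eta,v,h)|_{t=0}=(\Id,v_0,h_0).\label{init}
\end{gather}
We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and $H^s(\Gamma)$, and $\TP$ for $\p_1,\p_2$.

\begin{defn}
A \emph{strong solution} on $[0,T]$ is a solution for which $\p\eta$ is invertible on $[0,T]\times\overline\Omega$ and $\p_t^k(\eta-\Id,v,F,h)\in L^\infty(0,T;H^{4-k})$ for $0\le k\le4$. Its energy, as in \cite{Z}, is
\begin{equation}\label{energy}
\EE=\|\eta-\Id\|_4^2+\big|a^{3i}\TP^4\eta_i\big|_0^2+\sum_{k=0}^4\Big(\big\|e'(h)^{\frac{(k-2)_+}{2}}\p_t^k(v,F)\big\|_{4-k}^2+\big\|e'(h)^{\frac{(k-1)_+}{2}}\p_t^kh\big\|_{4-k}^2\Big).
\end{equation}
\end{defn}

\paragraph*{1. Local well-posedness}
\begin{thm}\label{lwp}
Let $v_0,F^0,h_0\in H^4(\Omega)$ satisfy $F_j^0\cdot N=0$ on $\Gamma$, the sign condition \eqref{sign}, and the compatibility conditions up to order $3$. Then \eqref{sys}--\eqref{init} has a unique strong solution on some interval $[0,T]$. It satisfies $-\p_Nh\ge c_0/2$ on $\Gamma$ and
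\begin{equation}\label{main1}
T^{-1}+\|\EE\|_{L^\infty(0,T)}\le P(\EE(0)),
\end{equation}
where the polynomial $P$ depends only on $c_0,A_1,\dots,A_5$, and not on the sound speed. For a fixed equation of state we also have
\begin{equation}\label{main2}
T^{-1}+\|\EE\|_{L^\infty(0,T)}\le P(\|v_0\|_4,\|F^0\|_4,\|h_0\|_4).
\end{equation}
If the constraint $\dive F_j+e'(h)X_jh=0$ holds initially, then it holds on $[0,T]$.
\end{thm}

\paragraph*{2. Incompressible limit}
The incompressible problem is \eqref{sys} with $e'\equiv0$. In it $h$ is the pressure, and only $\eta$ and $v$ are prescribed at $t=0$.

\begin{thm}\label{limit}
Consider a sequence of equations of state with common constants $A_1,\dots,A_5$ and $\la\to0$. Let the corresponding data satisfy the hypotheses of Theorem \ref{lwp} with a common $c_0$, have bounded energies $\EE(0)$, and converge in $C^1(\overline\Omega)$. Then the solutions exist with bounded energies on a common interval $[0,T]$, and $(\eta-\Id,v,F,h)$ converges in $C([0,T];H^s)$ for every $s<4$, hence in $C([0,T];C^2)$. The limit is the unique solution of the incompressible problem with the limiting data such that $(\eta-\Id,v,F,h)\in L^\infty(0,T;H^4)$.
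\end{thm}

\begin{rmk}
Theorem \ref{lwp} contains \cite[Theorem 1.1]{Z}, where compatibility up to order $4$ is assumed. A bound that is uniform in the sound speed has to involve more than the $H^4$ norms of the data, because $\EE(0)\ge\|\p_lv_0^l/e'(h_0)\|_3^2$. This is why $\EE(0)$ appears in \eqref{main1} and in Theorem \ref{limit}. The paper \cite{Z} has two supplementary results which we do not treat: a bound for a higher energy when $\la$ is small, and a construction of compressible data from incompressible data.
\end{rmk}

\subsection{Strategy of the proof}

\paragraph*{The loss of derivatives}
Freeze the coefficients of \eqref{sys} at a flow map $\er$. The estimate for four tangential derivatives then contains the boundary integral
\begin{equation}\label{loss}
\ig(-\p_Nh)\,(\TP^4\er\cdot\nu)\,(\TP^4v\cdot\nu+\cdots).
\end{equation}
If $\er=\eta$, this is essentially the time derivative of a positive energy. If $\er\neq\eta$, it pairs two factors that lie only in $H^{-1/2}(\Gamma)$, so one tangential derivative is missing.

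\paragraph*{Two more columns}
Nothing in \eqref{sys} requires the number of fields $X_j$ to be three. We add two more:
\begin{equation}\label{columns}
X_4=\kk\p_1,\qquad X_5=\kk\p_2,\qquad 0<\kk\le1.
\end{equation}
The energy controls $X_j\eta$ in $H^4$, so it now controls $\kk\TP\eta$ in $H^4$. This is the missing derivative, and for fixed $\kk$ a plain fixed-point argument applies. The new system is again of the form \eqref{sys}. Its boundary cancellation is therefore exact, and the a priori estimate for \eqref{sys} is already uniform in $\kk$.

\paragraph*{One wave equation}
The enthalpy solves $e'\p_t^2h-\dive\nabla h-X_j(e'X_jh)=\cdots$. The elastic term has the same sign as the Laplacian, and we keep it in the elliptic operator. It is then enough to differentiate this equation in time.

\paragraph*{Comparison with previous works}
The weights in \eqref{energy} and the division into curl, divergence and tangential estimates are taken from \cite{Z}. The tangential estimate uses Alinhac's good unknown \cite{Al} and the boundary cancellation of \cite{CL}, in the form found in \cite{GW,Z}. It is well known that non-collinear columns improve the regularity of the boundary \cite{T,LWZ}; we are not aware that they have been used before as an approximation. The smoothing of compatible data follows an idea of Rauch and Massey \cite{RM}. Uniqueness is proved at the $L^2$ level, as is done in Eulerian coordinates in \cite{IPTT,LRZ}. Apart from textbook facts, the only result we use without proof is the classical solvability of linear symmetric hyperbolic systems with smooth coefficients in a fixed domain (Theorem \ref{linear}).

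\subsection{Organisation of the paper}

Section \ref{s2} collects the tools. Section \ref{s3} proves the energy estimates, and Section \ref{s4} solves the approximation system. Theorems \ref{lwp} and \ref{limit} are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7}, which depends only on Lemma \ref{prod}, approximates the data by smooth compatible data.

\medskip
\noindent\textbf{List of Notations:}
\begin{itemize}\itemsep0pt
\item $P$ is a polynomial with nonnegative coefficients that may change from line to line.
\item $[D,f]g=D(fg)-fDg$, and $|\p\eta-I|$ is the operator norm.
\item ``Smooth'' means $C^\infty$ up to the boundary.
\end{itemize}

\section{Preliminary lemmas}\label{s2}

\subsection{Sobolev inequalities}

For integers $k,r\ge0$ define, at each fixed time,
\[
\|f\|_{k,r}=\sum_{i=0}^k\la^{(i-r)_+}\|\p_t^if\|_{k-i}.
\]
Thus $r$ is the number of time derivatives that carry no weight. Since $\la\le1$,
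\begin{equation}\label{shift}
\|f\|_{k,r}\le\|f\|_{k,r+1},\qquad \|\la f\|_{k,r+1}\le\|f\|_{k,r},\qquad \|\p_tf\|_{k-1,r}\le\|f\|_{k,r+1}.
\end{equation}

\begin{lem}[\textbf{Products}]\label{prod}
Let the derivatives of $\Phi$ up to order $k$ be polynomially bounded on the range of $f$. Then, uniformly in $\la$,
\begin{align}
\|fg\|_{k,r}&\lesssim\|f\|_{\max(k,2),r}\|g\|_{k,r}&&(k\ge0),\label{p1}\\
\|fg\|_{k,r}&\lesssim\|f\|_{k,r}\|g\|_{k-1,r}+\|f\|_{k-1,r}\|g\|_{k,r}&&(k\ge3),\label{p2}\\
\|\Phi(f)\|_{k,r}&\le P(\|f\|_{k-1,r})(1+\|f\|_{k,r})&&(k\ge3).\label{p3}
\end{align}
The first two bounds hold for each term of the Leibniz expansion of the left side. All of this remains true for the spatial norms $\|\cdot\|_k$. In particular,
\begin{equation}\label{p4}
\|[\p^\alpha,f]g\|_0\lesssim\|f\|_{\max(k,3)}\|g\|_{k-1}\qquad(|\alpha|=k\ge1).
\end{equation}
\end{lem}
\begin{proof}
We have $H^s\cdot H^{s'}\subset L^2$ for integers $s,s'\ge0$ with $s+s'\ge2$. The weights distribute over products because $\la^{(i+i'-r)_+}\le\la^{(i-r)_+}\la^{(i'-r)_+}$. Consider $D_1f\,D_2g$, where the space-time derivatives $D_1,D_2$ have orders $n_1+n_2\le k$. For \eqref{p1} take $s=\max(k,2)-n_1$ and $s'=k-n_2$. For \eqref{p2} we may assume $n_2<k$, and take $s=k-n_1$ and $s'=k-1-n_2$.

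For \eqref{p3}, the chain rule gives terms $\Phi^{(n)}(f)D_1f\cdots D_nf$. Those with $n\le2$ are bounded as above. If $n\ge3$ and $k\ge4$, all factors except one of highest order have order at most $k-3$, and we put them in $H^2\subset L^\infty$. If $n=k=3$, we put all three in $H^1\subset L^6$. Finally, $[\p^\alpha,f]g$ is a sum of Leibniz terms of order $k-1$ for the pair $(\p f,g)$.
\end{proof}

\subsection{Geometric identities and the $L^2$ estimate}

The operators $\nabla_i$ commute with each other. We also have $\p_l(Ja^{li})=0$, $\p_tJ=J\dive v$, and
\begin{equation}\label{geo}
Da^{li}=-a^{lr}\nabla_iD\eta_r\quad(D=\p_t,\p),\qquad [Z,\nabla_i]=-(\nabla_iZ\eta_r)\nabla_r\quad(Z=\p_t,X_j).
\end{equation}
For $Z=X_j$ the last identity follows from $X_j=(X_j\eta)\cdot\nabla$. A solution of \eqref{sys}--\eqref{init} has $\dive v=0$ on $\Gamma$. Hence $J=1$ and $\p_t\nu_i=-\nu_r\nabla_iv_r$ there, and for every vector field $w$,
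\begin{equation}\label{bdry}
w\cdot\nabla h=(\p_Nh)\,w\cdot\nu,\qquad (\p_tw-w\cdot\nabla v)\cdot\nu=\p_t(w\cdot\nu)\qquad\text{on }\Gamma.
\end{equation}

\begin{lem}[\textbf{Energy identity}]\label{L2}
Let $\p\eta$, $F^0$, $b$, $V$, $W_j$, $H$ be Lipschitz, let the $X_j$ be tangent to $\Gamma$, and suppose that
\begin{equation}\label{model}
\p_tV-X_jW_j+\nabla H=f_0,\qquad \p_tW_j-X_jV=f_j,\qquad b\,\p_tH+\dive V=g .
\end{equation}
Then
\begin{multline*}
\frac12\frac{d}{dt}\io J\big(|V|^2+|W|^2+bH^2\big)+\ig H\,V\cdot\nu=\io J\big(f_0\cdot V+f_j\cdot W_j+gH\big)\\
+\io\Big(\tfrac12\p_tJ\,(|V|^2+|W|^2)+\tfrac12\p_t(Jb)H^2-\p_l(JF^0_{lj})\,V\cdot W_j\Big).
\end{multline*}
If $b=0$, no time regularity of $H$ is needed.
\end{lem}
\begin{proof}
Multiply the equations by $JV$, $JW_j$, $JH$ and add. The spatial derivatives combine into $\p_l(Ja^{li}HV_i)-JX_j(V\cdot W_j)$. Integrate by parts and use $F_j^0\cdot N=0$.
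\end{proof}

\subsection{Elliptic estimates}

\begin{lem}[\textbf{Div-curl estimate}]\label{hodge}
If $|\p\eta-I|\le\frac12$ and $m\ge4$, then every smooth vector field $u$ satisfies
\[
\|u\|_m\lesssim\|\dive u\|_{m-1}+\|\curl u\|_{m-1}+\|\TP^mu\|_0+\|a\|_{m-1}\|u\|_{m-1}.
\]
\end{lem}
\begin{proof}
The vector $n=(a^{3i})_i$ has length at least $2/3$. Up to tangential derivatives, $\dive u$ and $\curl u$ equal $n\cdot\p_3u$ and $n\times\p_3u$. Thus $|\p_3u|\lesssim|\dive u|+|\curl u|+|\TP u|$ pointwise. Apply this to $\p^\alpha u$ with $|\alpha|=m-1$, commute by \eqref{p4}, and use induction on $\alpha_3$.
\end{proof}

\begin{lem}[\textbf{Dirichlet problem}]\label{ell}
Let $\LL=\p_l(G^{ln}\p_n\,\cdot\,)$, where $G$ is smooth, symmetric and bounded below by a fixed positive constant. If $u$ is smooth and vanishes on $\Gamma$, then $\|u\|_1\lesssim\|\LL u\|_0$ and
\[
\|u\|_k\le P(\|G\|_{L^\infty})\big(\|\LL u\|_{k-2}+\|G\|_{\max(k-1,3)}\|u\|_{k-1}\big)\qquad(k\ge2).
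\]
\end{lem}
\begin{proof}
The first bound follows from Poincar\'e's inequality. For the second, let $|\alpha|=k-1$ and test $\TP^\alpha\LL u$ with $\TP^\alpha u$:
\[
\io G\,\p\TP^\alpha u\cdot\p\TP^\alpha u=-\io\TP^\alpha\LL u\;\TP^\alpha u-\io[\TP^\alpha,G]\p u\cdot\p\TP^\alpha u .
\]
Move one $\TP$ off $\LL u$ and use \eqref{p4}. This bounds $\|\p\TP^\alpha u\|_0$. Next, for $|\alpha|=k-2$, solve $G^{ln}\p_l\p_n\p^\alpha u=\p^\alpha\LL u-[\p^\alpha\p_l,G^{ln}]\p_nu$ for $\p_3^2\p^\alpha u$, and use \eqref{p4} and induction on $\alpha_3$.
\end{proof}

\subsection{Linear hyperbolic systems}

\begin{thm}[\cite{R,Gu,Se}]\label{linear}
Let $S_0,\dots,S_4$ be smooth matrices on $[t_0,t_1]\times\overline\Omega$, with $S_0,\dots,S_3$ symmetric and $S_0>0$. Assume that $S_3$ is constant on $[t_0,t_1]\times\Gamma$. Let $\mathcal V$ be a fixed subspace which, on each component of $\Gamma$, is maximal among the subspaces where the quadratic form $N_3S_3$ is nonnegative. If $f$ is smooth and vanishes to infinite order at $t=t_0$, then the problem
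\[
S_0\p_tU+\sum_{l=1}^3S_l\p_lU+S_4U=f,\qquad U|_\Gamma\in\mathcal V,\qquad U(t_0)=0
\]
has a unique smooth solution, and it vanishes to infinite order at $t=t_0$.
\end{thm}

This is the smooth case of the theory of maximal nonnegative problems whose boundary is characteristic of constant multiplicity. The $L^2$ theory is in \cite{R}. Regularity in the anisotropic spaces $H^{2m}_*\subset H^m$, for every $m$, is in \cite{Gu,Se}; see also \cite{MST}. By finite speed of propagation these results are local, so they apply to $\Omega$.

\section{A priori estimates of the approximation system}\label{s3}

The \emph{$\kk$-approximation system} is \eqref{sys} with $j=1,\dots,5$, where $X_4,X_5$ are given by \eqref{columns}. In this section and the next, $F^0$ has these five columns, and all functions are smooth.

We estimate the linearized system, which contains the nonlinear one as a special case. Let $(\er,\hr)$ be given with $|\p\er-I|\le\frac12$. \emph{In Sections \ref{s3} and \ref{s4}, the quantities $a,J,\nabla,\nu$ are formed from $\er$}, and $b=e'(\hr)$. The linearized system for $(\eta,h)$, with $v=\p_t\eta$ and $F_j=X_j\eta$, is
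\begin{equation}\label{lin}
\p_tv-X_jF_j+\nabla h=0,\qquad \p_tF_j-X_jv=0,\qquad b\,\p_th+\dive v=0,\qquad h|_\Gamma=0 .
\end{equation}
Put $q=\p_th$ and
\[
\NN_m=\|\eta-\Id\|_m+\|v\|_{m,2}+\sum_j\|F_j\|_{m,2}+\|h\|_{m,1}.
\]
The quantities $\vr,\Fr_j,\qr,\NNr_m$ are defined from $(\er,\hr)$ in the same way.

\begin{prop}[\textbf{Estimates for fixed $\kk$}]\label{fixed}
Let $(\eta,h)$ solve \eqref{lin} on $[t_0,t_1]$, where $t_1-t_0\le1$. Put $M_m=\|F^0\|_m+\NN_m(t_0)+\NNr_m(t_0)$ and $K_m=\sup_{[t_0,t_1]}(\NN_m+\NNr_m)$. Then, with polynomials that depend on $\kk$,
\begin{align}
\NN_4(t)&\le P(M_4)+\sqrt{t-t_0}\,P(M_4,K_4),\label{est4}\\
\NN_m(t)^2&\le P(M_m,K_{m-1})\Big(1+\int_{t_0}^t(\NN_m^2+\NNr_m^2)\Big)\qquad(m\ge5).\label{estm}
\end{align}
\end{prop}

\begin{prop}[\textbf{Uniform estimates}]\label{unif}
There is a polynomial $P_*\ge1$, depending only on $c_0,A_1,\dots,A_5$, with the following property. Let $(\eta,h)$ solve the $\kk$-approximation system on $[0,t_1]$ with initial data \eqref{init}, where $\NN_4(0)\le M$ and $-\p_Nh_0\ge3c_0/4$. Put $\BB=|a^{3i}\TP^4\eta_i|_0$. Then for $t\le\min(t_1,1/P_*(M))$,
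\begin{equation}\label{uniform}
\NN_4+\BB\le P_*(M),\qquad |\p\eta-I|\le\tfrac14,\qquad -\p_Nh\ge c_0/2 .
\end{equation}
\end{prop}

We prove the two propositions together. No constant in this section depends on $\la$, and $\kk$ enters only in \eqref{kbdry}.

\subsection{Conventions}

Fix $m\ge4$, and write $M=M_m$ and $K=K_{\max(4,m-1)}$. We use three generic bounds.
\begin{itemize}\itemsep0pt
\item $\RR=P(M,K)(1+\NN_m+\NNr_m)$ is the size allowed for a remainder under a time integral.
\item $\Sb$ is the bound we seek for $\NN_m$. It is the right side of \eqref{est4} if $m=4$, and the square root of the right side of \eqref{estm} if $m\ge5$.
\item $\CC$ is the size allowed for a coefficient. It is $\Sb$ if $m=4$, and $P(M,K)$ if $m\ge5$.
\end{itemize}
With the usual changes of polynomial,
\[
P(\CC)\le\CC,\qquad \CC\,\Sb\le\Sb,\qquad P(M)+\int_{t_0}^t\RR+\Big(\int_{t_0}^t\RR^2\Big)^{1/2}\le\Sb .
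\]

Write $f\in O^k_r$ if $\|f\|_{k,r}\le\RR$ and $\|f\|_{k-1,r}\le P(M,K)$. When $m=4$ this just says $\|f\|_{k,r}\le P(M,K)$. By \eqref{shift},
\[
O^k_{r+1}\subset O^k_r,\qquad \la O^k_r\subset O^k_{r+1},\qquad \p O^k_r\subset O^{k-1}_r,\qquad \p_tO^k_{r+1}\subset O^{k-1}_r .
\]
For $k\ge m-2$, the elements of $O^k_r$ are bounded in $L^\infty$ by $P(M,K)$. By Lemma \ref{prod} they form an algebra, and each weighted Leibniz term of order at most $k$ of a product is bounded in $L^2$ by $\RR$. From the definition of $\NN_m$, together with \eqref{beta}, \eqref{p3} and \eqref{geo}, we get
\begin{equation}\label{classes}
\begin{gathered}
v,\vr,F,\Fr,F^0,b\in O^m_2,\qquad h,\hr,\beta(\hr)\in O^m_1,\qquad q,\qr,\beta'(\hr)\in O^{m-1}_0,\\
\p\er,\ a,\ J,\ \p_ta,\ \p_tJ\in O^{m-1}_2 .
\end{gathered}
\end{equation}
By \eqref{geo} it follows that
\begin{equation}\label{comm}
[Z,\nabla]v,\ [Z,\nabla]F\in O^{m-1}_2\qquad(Z=\p_t,X_j).
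\end{equation}

All these bounds are obtained at a fixed time, so at $t=t_0$ they reduce to $P(M)$. Consequently, if one of the expressions below has a time derivative bounded by $\RR$, then the expression is bounded by $\Sb$ in the same norm. In particular,
\begin{equation}\label{slow}
\begin{gathered}
\|\eta-\Id\|_m+\|\er-\Id\|_m+\|a\|_{m-1,1}\le\Sb,\\
\|(v,F,\hr,b)\|_{m-1}+\|a\|_{m-2,1}+\|J\|_{m-2}\le\CC .
\end{gathered}
\end{equation}
The second line follows by integration in time if $m=4$, and directly from \eqref{classes} if $m\ge5$.

\subsection{Div-Curl estimates}

Since $\curl\nabla h=0$, the system \eqref{lin} gives
\[
\p_t\curl v-X_j\curl F_j\in O^{m-1}_2,\qquad \p_t\curl F_j-X_j\curl v\in O^{m-1}_2,
\]
because both expressions are sums of the commutators \eqref{comm}. Apply $\p^\alpha$ with $|\alpha|\le m-1$. The commutators with $X_j$ are Leibniz terms of order at most $m-2$ for the pair $\p F^0,\ \p\curl(v,F)\in O^{m-2}_2$, so they are bounded in $L^2$ by $\RR$. Lemma \ref{L2} with $H=0$ yields
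\begin{equation}\label{curl}
\|\curl v\|_{m-1}+\|\curl F_j\|_{m-1}\le\Sb .
\end{equation}

For the divergence, put $d_j=\dive F_j+bX_jh\in O^{m-1}_2$. Using $\p_tF_j=X_jv$ and $\dive v=-bq$, we find
\begin{equation}\label{dj}
\p_td_j=[\p_t,\dive]F_j+[\dive,X_j]v+\la^2\beta'(\hr)\big(\qr\,X_jh-q\,X_j\hr\big)\in O^{m-1}_2,
\end{equation}
since $\la^2O^{m-1}_0\subset O^{m-1}_2$. Hence $\|d_j\|_{m-1}\le\Sb$, and by \eqref{slow},
\begin{equation}\label{div}
\|\dive v\|_{m-1}+\|\dive F_j\|_{m-1}\le\Sb+\CC\|h\|_{m,1}.
\end{equation}

\subsection{Tangential estimates: Alinhac good unknown}

Let $D=\TP^\alpha$ with $|\alpha|=m$, and put
\[
w=D\er,\qquad V=Dv-w\cdot\nabla v,\qquad W_j=DF_j,\qquad H=Dh-w\cdot\nabla h .
\]
Write $\simeq$ for equality up to a term bounded in $L^2(\Omega)$ by $\RR$. For $f=h$ or $f=v$, \eqref{geo} gives
\[
D\nabla_if\simeq\nabla_iDf+(Da^{li})\p_lf\simeq\nabla_iDf-\nabla_iw_r\,\nabla_rf\simeq\nabla_i(Df-w\cdot\nabla f).
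\]
The first step drops Leibniz terms of order $m-2$ for the pair $(\p a,\p^2f)$. The second drops such terms for $(\p(a\otimes a),\p^2\er)$, multiplied by $\p f\in L^\infty$. All four of these functions lie in $O^{m-2}_0$. The third step drops $w_r\nabla_i\nabla_rf$, where $\nabla^2f\in L^\infty$.

Similarly, \eqref{classes} shows that $[D,b]q\simeq0$ and $[D,X_j](v,F,\er)\simeq0$. Thus $w$, $\p_tw=D\vr$ and $X_jw\simeq D\Fr_j$ are bounded in $L^2$ by $\RR$. The first space-time derivatives of $\nabla v$ and $\nabla h$ lie in $O^{m-2}_0\subset L^\infty$, so
\[
\p_t(w\cdot\nabla v)\simeq0,\qquad X_j(w\cdot\nabla v)\simeq0,\qquad \p_t(w\cdot\nabla h)\simeq0 .
\]
Applying $D$ to \eqref{lin}, we conclude that $(V,W,H)$ solves \eqref{model} with all right sides $\simeq0$. By Lemma \ref{L2},
\begin{equation}\label{tg}
\frac12\frac{d}{dt}\io J\big(|V|^2+|W|^2+bH^2\big)+\ig H\,V\cdot\nu\le\RR^2 .
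\end{equation}
On $\Gamma$ we have $H=-w\cdot\nabla h$. The boundary integral is the only term that the two propositions treat differently.

\paragraph*{The boundary integral for fixed $\kk$}
Since $\Fr_4=\kk\p_1\er$ and $\Fr_5=\kk\p_2\er$, we have $\|w\|_1\lesssim\kk^{-1}\NNr_m$. The functions $\nabla h$, $\nabla v$ and $Ja$ have Lipschitz norms at most $P(M,K)$. The trace theorem gives $|H\nu|_{1/2}\le\kk^{-1}\RR$ and $|V|_{-1/2}\lesssim\|v\|_m+\|w\cdot\nabla v\|_1\le\kk^{-1}\RR$. Therefore
\begin{equation}\label{kbdry}
\Big|\ig H\,V\cdot\nu\Big|\le\kk^{-2}\RR^2 .
\end{equation}

\paragraph*{The boundary integral for the nonlinear system}
Let $(\er,\hr)=(\eta,h)$ be as in Proposition \ref{unif}, with $m=4$ and $t_0=0$. We work on an interval where the a priori assumptions
\begin{equation}\label{apriori}
|\p\eta-I|\le\tfrac12,\qquad -\p_Nh\ge c_0/4
\end{equation}
hold, and we add $\sup\BB$ to $K$. On $\Gamma$ put $\psi=w\cdot\nu=\pm a^{3i}D\eta_i$, which vanishes at $t=0$. By \eqref{bdry}, $H=(-\p_Nh)\psi$ and $V\cdot\nu=\p_t\psi$. Hence
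\begin{equation}\label{nbdry}
\ig H\,V\cdot\nu=\frac12\frac{d}{dt}\ig(-\p_Nh)\psi^2+\frac12\ig(\p_Nq)\,\psi^2,
\end{equation}
and the last term is at most $P(K)$ in absolute value.

\medskip
In either case, integrating \eqref{tg} gives $\|V\|_0+\|W\|_0\le\Sb$. By \eqref{slow}, $\|w\cdot\nabla v\|_0\lesssim\|w\|_0\|v\|_3\le\Sb$. Thus
\begin{equation}\label{tang}
\|\TP^mv\|_0+\|\TP^mF_j\|_0\le\Sb .
\end{equation}
In the nonlinear case we also get $\BB\le\Sb$, and $\Sb$ does not depend on $\kk$.

\subsection{The wave equation and elliptic estimates}

We now prove
\begin{equation}\label{hest}
\|h\|_{m,1}\le\Sb .
\end{equation}
Introduce
\[
\p_s=\la\p_t,\qquad \gamma=J\beta(\hr),\qquad G^{ln}=J\big(a^{li}a^{ni}+bF^0_{lj}F^0_{nj}\big),\qquad \LL=\p_l(G^{ln}\p_n\,\cdot\,).
\]
Since $b>0$, the matrix $G$ is bounded below by an absolute positive constant. By \eqref{classes}, \eqref{slow} and \eqref{beta},
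\begin{equation}\label{coef}
\p_t\gamma\in O^{m-1}_0,\qquad \p_tG\in O^{m-1}_1,\qquad \|G\|_{m-1}\le\Sb,\qquad \|\gamma\|_{m-2}+\|(\gamma^{-1},G)\|_{L^\infty}\le\CC .
\end{equation}
Let $\theta_0=h$ and $\theta_k=\p_s^{k-1}q$ for $k\ge1$. These functions vanish on $\Gamma$, and $\|h\|_{m,1}=\sum_{k\le m}\|\theta_k\|_{m-k}$. Define $R_k$ by
\begin{equation}\label{wave}
\gamma\,\p_s^2\theta_k-\LL\theta_k=R_k .
\end{equation}

\paragraph*{The source terms}
Differentiate $bq+\dive v=0$ in time, and substitute $\p_tv=X_jF_j-\nabla h$ and $\dive F_j=d_j-bX_jh$. Since $\LL h=J\dive\nabla h+JX_j(bX_jh)+\p_l(JF^0_{lj})\,bX_jh$, we obtain
\[
R_0=-J\Big([\p_t,\dive]v+[\dive,X_j]F_j+\la^2\beta'(\hr)\,\qr\,q\Big)-JX_jd_j-\p_l(JF^0_{lj})\,bX_jh .
\]
The large bracket and $bX_jh$ lie in $O^{m-1}_2$. By \eqref{dj} and \eqref{classes}, the functions $X_jd_j$ and $\p_l(JF^0_{lj})$ lie in $O^{m-2}_2$ together with their time derivatives. Hence $R_0,\p_tR_0\in O^{m-2}_1$. Differentiating \eqref{wave} once gives
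\[
R_1=\p_tR_0-\la\,\p_t\gamma\,\p_sq+\p_l(\p_tG^{ln}\p_nh)\in O^{m-2}_1,
\]
because $\p_sq\in O^{m-2}_0$. For $2\le k\le m-1$, applying $\p_s^{k-1}$ to the equation for $\theta_1$ gives
\[
\frac{R_k}{\la}=\p_s^{k-2}\p_tR_1-\sum_{i=0}^{k-2}\binom{k-1}{i+1}\Big(\p_s^i(\p_t\gamma)\,\p_s^{k-1-i}(\p_sq)-\p_l\big(\p_s^i(\p_tG^{ln})\,\p_s^{k-2-i}(\p_nq)\big)\Big).
\]
The sum consists of Leibniz terms of order $k-1$ in $(\p_s,\p)$ for the pairs $(\p_t\gamma,\p_sq)$ and $(\p_tG,\p q)$, which lie in $O^{m-2}_0$. Also $\|\p_tR_1\|_{m-3,0}\le\RR$. Since $\|f\|_{n,0}=\sum_i\|\p_s^if\|_{n-i}$, it follows that $\|R_k\|_{m-1-k,0}\le\la\RR$ for these $k$.

We have shown that $\|\p_tR_k\|_{m-2-k}\le\RR$ for all $0\le k\le m-2$. Integrating in time, we arrive at
\begin{equation}\label{sources}
\|R_k\|_{m-2-k}\le\Sb\quad(0\le k\le m-2),\qquad \|R_{m-1}\|_0\le\la\RR .
\end{equation}

\paragraph*{The top time derivatives}
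Multiply \eqref{wave} with $k=m-1$ by $\p_t\theta_{m-1}=\theta_m/\la$. By \eqref{coef} and \eqref{sources},
\[
\frac{d}{dt}\io\big(\gamma\theta_m^2+G\p\theta_{m-1}\cdot\p\theta_{m-1}\big)=\io\Big(\frac2\la R_{m-1}\theta_m+\p_t\gamma\,\theta_m^2+\p_tG\,\p\theta_{m-1}\cdot\p\theta_{m-1}\Big)\le\RR^2 .
\]
Hence $\|\theta_m\|_0+\|\theta_{m-1}\|_1\le\Sb$.

\paragraph*{The remaining derivatives}
Let $k$ decrease from $m-2$ to $0$, and suppose that $\|\theta_{k+2}\|_{m-2-k}\le\Sb$. The function $\p_s^2\theta_k$ equals $\theta_{k+2}$ if $k\ge1$ and $\la\theta_2$ if $k=0$. So \eqref{wave}, \eqref{coef} and \eqref{sources} give $\|\LL\theta_k\|_{m-2-k}\le\Sb$. If $m=4$, repeated use of Lemma \ref{ell} yields $\|\theta_k\|_{4-k}\le P(\|G\|_3)\,\Sb\le\Sb$. If $m\ge5$, one use yields $\|\theta_k\|_{m-k}\le\CC(\Sb+\|G\|_{m-1}K)\le\Sb$. This proves \eqref{hest}.

\subsection{Closing the estimates and justification of the a priori assumptions}

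Insert \eqref{slow}, \eqref{curl}, \eqref{div}, \eqref{tang} and \eqref{hest} into Lemma \ref{hodge}. This gives $\|(v,F)\|_m\le\Sb$. For the time derivatives, \eqref{p2} and \eqref{slow} give
\[
\|\nabla h\|_{m-1,1}\lesssim\|a\|_{m-1,1}\|h\|_{m-1,1}+\|a\|_{m-2,1}\|h\|_{m,1}\le\CC\,\Sb .
\]
For $1\le k\le m$, the first two equations of \eqref{lin} then imply
\[
\la^{(k-2)_+}\|\p_t^k(v,F)\|_{m-k}\le P(M)\,\la^{(k-3)_+}\|\p_t^{k-1}(v,F)\|_{m-k+1}+\|\nabla h\|_{m-1,1}.
\]
By induction on $k$ we get $\NN_m\le\Sb$. This proves Proposition \ref{fixed}.

Now let $M$ be as in Proposition \ref{unif}. Then $M_4\lesssim M$, because $F(0)=F^0$. As long as $t\le1$ and \eqref{apriori} holds, we have proved
\[
(\NN_4+\BB)(t)\le P_0(M)+\sqrt t\,P_1\Big(M,\sup_{[0,t]}(\NN_4+\BB)\Big),
\]
where $P_0,P_1$ depend only on $c_0,A_1,\dots,A_5$. Moreover, $|\p\eta-I|+|\p h-\p h_0|\le Ct\sup_{[0,t]}\NN_4$ pointwise. Choose $T\le1$ so that
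\[
\sqrt T\,P_1(M,P_0(M)+2)\le1,\qquad CT(P_0(M)+2)\le\tfrac14\min(1,c_0).
\]
For $t\le T$, the assumptions \eqref{apriori} and $\NN_4+\BB\le P_0(M)+2$ then improve to $|\p\eta-I|\le\frac14$, $-\p_Nh\ge c_0/2$ and $\NN_4+\BB\le P_0(M)+1$. By continuity these hold up to time $\min(t_1,T)$. Since $T^{-1}$ can be taken polynomial in $M$, Proposition \ref{unif} follows.\qed

\section{Construction of solutions to the approximation system}\label{s4}

Fix $\kk>0$. A \emph{formal solution at $t_0$} is a formal power series in $t-t_0$, with smooth coefficients, that satisfies the $\kk$-approximation system including its boundary condition. Smooth data that are compatible to all orders determine a formal solution at $0$.

\begin{prop}\label{local}
Every formal solution at $t_0$ with $|\p\eta(t_0)-I|\le\frac14$ is the Taylor series of a smooth solution on some interval $[t_0,t_0+\tau]$.
\end{prop}

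\begin{prop}\label{global}
Let the data be smooth and compatible to all orders for the $\kk$-approximation system, with $\NN_4(0)\le M$ and $-\p_Nh_0\ge3c_0/4$. Then there is a smooth solution on $[0,1/P_*(M)]$, and it satisfies \eqref{uniform}.
\end{prop}

\subsection{Hyperbolic approach to the linearized system}

By Borel's lemma there is a smooth pair $(\eta^*,h^*)$ with the given Taylor series and with $h^*|_\Gamma=0$. Let $(\er,\hr)$ be any smooth pair with this Taylor series and with $|\p\er-I|\le\frac12$. In \eqref{lin} take $U=(h,u,F_1,\dots,F_5)$ as the unknown, where $u^l=Ja^{li}v_i$. Thus $v=Bu$ with $B=J^{-1}\p\er$. Up to terms of order zero, the system reads
\[
Jb\,\p_th+\p_lu^l=0,\qquad JB^\top B\,\p_tu+\p h-JB^\top X_jF_j=0,\qquad J\p_tF_j-JB\,X_ju=0 .
\]
It is symmetric hyperbolic. Since $F^0_{3j}=0$ on $\Gamma$, its boundary form is $\pm2hu^3$, and $\{h=0\}$ is a maximal nonnegative subspace.

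The function $U^*$ formed from $(\eta^*,h^*)$ satisfies the boundary condition, and it solves the system up to an error that vanishes to infinite order at $t_0$. Theorem \ref{linear}, applied to $U-U^*$, gives a smooth solution $U$. Put $\eta=\eta^*(t_0)+\int_{t_0}^tv$. Then $F_j=X_j\eta$, because the two sides agree at $t_0$ and have the same time derivative. So \eqref{lin} has a unique smooth solution $(\eta,h)=\Psi(\er,\hr)$ with the given Taylor series.

\subsection{Fixed-point argument}

\begin{proof}[Proof of Proposition \ref{local}]
Let $\KK$ be the set of smooth pairs $(\er,\hr)$ on $[t_0,t_0+\tau]\times\overline\Omega$ that have the given Taylor series and satisfy
\[
\NNr_4(t)\le L_4,\qquad \NNr_m(t)^2\le L_m\exp(\sigma_m(t-t_0))\quad(m\ge5).
\]
This set is convex, and by the Arzel\`a--Ascoli theorem it is compact in $C^\infty$. The numbers $M_m$ depend only on $F^0$ and the Taylor series. We choose the constants so that $(\eta^*,h^*)\in\KK$ and $\Psi(\KK)\subset\KK$.

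With the polynomials of \eqref{est4}, let $L_4=M_4+P(M_4)+1$. Take $\tau\le1$ so small that $\sqrt\tau\,P(M_4,2L_4+1)\le1$, that $(\eta^*,h^*)$ obeys the bound $L_4$, and that $\NNr_4\le L_4$ forces $|\p\er-I|\le\frac12$. As long as $\NN_4\le L_4+1$, the estimate \eqref{est4} gives $\NN_4\le L_4$. By continuity, $\NN_4\le L_4$ on the whole interval.

Suppose the constants of order less than $m$ have been chosen. Then $K_{m-1}$ is bounded on $\KK$, so \eqref{estm} holds with a constant $C$ that is uniform on $\KK$. Gronwall's inequality gives
\[
\NN_m(t)^2\le C\exp(C)\Big(1+\frac{L_m}{\sigma_m}\exp(\sigma_m(t-t_0))\Big).
\]
Take $\sigma_m=2C\exp(C)$, and take $L_m\ge\sigma_m$ so large that $(\eta^*,h^*)$ obeys the bound of order $m$. Then $\NN_m$ obeys it as well.

The map $\Psi$ is continuous. Indeed, if a sequence converges in $\KK$, every limit point of its image solves the limiting linear problem, whose solution is unique. By the Schauder--Tychonoff theorem, $\Psi$ has a fixed point in $\KK$. This is the required solution.
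\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
By Proposition \ref{local} a smooth solution exists for a short time. Take one on $[0,T^*)$ that cannot be continued, and suppose that $T^*\le1/P_*(M)$. It satisfies \eqref{uniform}. Apply \eqref{estm} with $(\er,\hr)=(\eta,h)$. By Gronwall's inequality and induction on $m$, every $\NN_m$ is bounded on $[0,T^*)$. The solution is therefore smooth up to $T^*$, and its Taylor series there is a formal solution. Proposition \ref{local} continues it smoothly beyond $T^*$, a contradiction.
\end{proof}

\section{Local well-posedness of the original system}\label{s5}

We now prove Theorem \ref{lwp}.

\subsection{Existence}

Since $e'(h)=\la^2\beta(h)$, Lemma \ref{prod} and \eqref{beta} show that each of $\EE$ and $\NN_4+\BB$ is bounded by a polynomial in the other, uniformly in $\la$. Let $M=\NN_4(0)+1$, computed from the given data.

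Lemma \ref{approx} below provides smooth data, compatible to all orders for the $\kk$-approximation system, that converge in $H^4$ to the given data as $\kk\to0$. By Lemma \ref{jets} and the embedding $H^4\subset C^1$, they satisfy the hypotheses of Proposition \ref{global} for small $\kk$. We obtain smooth solutions $(\eta^\kk,h^\kk)$ that satisfy \eqref{uniform} on $[0,T]$, where $T=1/P_*(M)$.

The functions $(\eta^\kk-\Id,v^\kk,F^\kk,h^\kk)$ are bounded in $H^4$, and their time derivatives are bounded in $H^3$. A subsequence therefore converges in $C([0,T];H^s)$ for every $s<4$. The added term $\kk^2(\p_1^2+\p_2^2)\eta^\kk$ tends to zero, so the limit solves \eqref{sys}--\eqref{init}. The bounds \eqref{uniform} pass to the limit by weak lower semicontinuity. For $\BB$, note that at each time $a^\kk\to a$ in $C^1$ and $\TP^4\eta^\kk\rightharpoonup\TP^4\eta$ in $H^{-1/2}(\Gamma)$, which identifies the weak $L^2(\Gamma)$ limit of their product.

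This proves \eqref{main1}, and \eqref{main2} follows from Lemma \ref{jets}. Finally, when $(\er,\hr)=(\eta,h)$ the right side of \eqref{dj} vanishes by \eqref{geo}. So the divergence constraint is propagated.

\subsection{Uniqueness}\label{unique}

Let $(\tilde\eta,\tilde h)$ be the solution just constructed, and let $(\eta,h)$ be another strong solution with the same data. Constants may now depend on both solutions. Put
\[
w=\eta-\tilde\eta,\qquad V=\p_tw-w\cdot\tn\tilde v,\qquad W_j=X_jw,\qquad H=h-\tilde h-w\cdot\tn\tilde h .
\]
The chain rule gives $\nabla_i=\tn_i-(\nabla_iw_r)\tn_r$, and hence the exact identity
\begin{equation}\label{diff}
\nabla_if-\tn_i\tilde f=\nabla_i\big(f-\tilde f-w\cdot\tn\tilde f\big)+w_r\nabla_i\tn_r\tilde f .
\end{equation}
The functions $\tn\tilde v$ and $\tn\tilde h$ are Lipschitz in space and time. Subtracting the two systems, we see that $(V,W,H)$ solves \eqref{model} with $b=e'(h)$ and
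\[
|f_0|+|f_j|\lesssim|w|+|V|+|W|,\qquad |g|\lesssim|w|+|V|+|H| .
\]
On $\Gamma$ put $\psi=w\cdot\tilde\nu$. By \eqref{bdry}, $H=(-\p_N\tilde h)\psi$ and $V\cdot\tilde\nu=\p_t\psi$. Lemma \ref{L2} shows that
\[
Y=\|w\|_0^2+\io J\big(|V|^2+|W|^2+bH^2\big)+\ig(-\p_N\tilde h)\psi^2
\]
satisfies
\[
Y'\lesssim Y+Y^{1/2}\,|V\cdot(\nu-\tilde\nu)|_0 .
\]
The functions $w,\p_tw,W$ are bounded in $H^4$, so interpolation gives
\begin{equation}\label{interp}
\|(w,\p_tw,W)\|_k\lesssim Y^{(4-k)/8}\qquad(0\le k\le4).
\end{equation}
We have $|\nu-\tilde\nu|\lesssim|\p w|$, and the trace maps $H^1(\Omega)$ into $L^4(\Gamma)$. Thus $|V\cdot(\nu-\tilde\nu)|_0\lesssim\|V\|_1\|w\|_2\lesssim Y^{5/8}$. Since $Y$ is bounded, $Y'\lesssim Y$. As $Y(0)=0$, the two solutions coincide. Theorem \ref{lwp} is proved.\qed

\section{Incompressible limit}\label{s6}

We prove Theorem \ref{limit}. The common interval and the energy bound come from \eqref{main1}. As in Section \ref{s5}, every subsequence has a further subsequence that converges in $C([0,T];H^s)$ for all $s<4$. Since $\|e'(h)\p_th\|_3\lesssim\la^2$, its limit $(\tilde\eta,\tilde h)$ solves the incompressible problem. The limit belongs to the stated class, and it satisfies $\p_t\tilde h\in L^\infty(0,T;H^3)$ and $-\p_N\tilde h\ge c_0/2$. It remains to show that any solution $(\eta,h)$ in the stated class with the same data equals $(\tilde\eta,\tilde h)$. The whole sequence then converges.

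We repeat Section \ref{unique} with $b=0$ and $J=1$. Now $Y$ does not control $H$, and the term $\io gH$ needs a new estimate. By \eqref{diff} and $\tn_i\tilde v_i=0$,
\[
g=\dive V=-w_r(\nabla_i-\tn_i)\tn_r\tilde v_i,\qquad\text{so}\qquad \|g\|_0\lesssim\|w\|_0\|w\|_3\lesssim Y^{5/8}.
\]
As in \eqref{dj}, $\dive F_j$ is independent of time. The divergence of the momentum equation is therefore
\[
-\p_l(a^{li}a^{ni}\p_nh)=\nabla_iv_r\,\nabla_rv_i-\nabla_iF_{rj}\,\nabla_rF_{ij}-X_j(\p_lF^0_{lj}).
\]
Subtract the same equation for $\tilde h$ and test with $h-\tilde h$. By \eqref{interp}, $\|h-\tilde h\|_1\lesssim\|(w,\p_tw,W)\|_1\lesssim Y^{3/8}$. Hence $\|H\|_0\lesssim Y^{3/8}$ and $|\io gH|\lesssim Y$. Again $Y'\lesssim Y$, so $Y=0$ and $h=\tilde h$.\qed

\section{Construction of smooth data satisfying the compatibility conditions}\label{s7}

In this section the equation of state is fixed, and $F^0$ may have three or five columns. Let $f_{(k)}$ denote $\p_t^kf|_{t=0}$, computed from the interior equations. Since $a(0)=I$,
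\begin{equation}\label{rec}
v_{(k+1)}=X_jF_{j(k)}-\p h_{(k)}+\cdots,\qquad F_{j(k+1)}=X_jv_{(k)},\qquad h_{(k+1)}=-\frac{\p_lv^l_{(k)}}{e'(h_0)}+\cdots .
\end{equation}
The dots are polynomials in $\p v_{(i)}$, $\p h_{(i)}$ and $h_{(i+1)}$ with $0\le i<k$, whose coefficients are smooth functions of $h_0$. If these three factors are given weight $i+1$, then each monomial has weight $k+1$.

\begin{lem}\label{jets}
For $k\le4$, the map $(v_0,F^0,h_0)\mapsto(v,F,h)_{(k)}$ is continuous and polynomially bounded from $H^4$ to $H^{4-k}$.
\end{lem}
\begin{proof}
By Lemma \ref{prod}, multiplication is bounded from $H^{4-n}\times H^{4-n'}$ to $H^{4-n-n'}$ when $n+n'\le4$. The coefficients in \eqref{rec} that multiply terms of positive weight are needed only in $H^3$. They depend continuously on the data, with polynomial bounds by \eqref{beta}. Now use induction on $k$.
\end{proof}

\begin{lem}\label{approx}
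Let the data be as in Theorem \ref{lwp}. For $0<\kk\le1$ there are smooth data, with columns tangent to $\Gamma$, that are compatible to all orders for the $\kk$-approximation system and converge to the given data in $H^4$ as $\kk\to0$.
\end{lem}
\begin{proof}
Near each component of $\Gamma$ use the coordinate $z=y_3\mp1$. Let $u_k$ stand for $h_0$ if $k$ is even, and for the third component $v_0^3$ if $k$ is odd.

\emph{Step 1: Correcting one condition.} Consider smooth data with tangent columns and $h_0|_\Gamma=0$, and let $k\ge1$. Add to $u_k$ a smooth function of the form $\phi(y_1,y_2)z^k/k!+O(z^{k+1})$. We claim that this leaves $h_{(i)}|_\Gamma$ unchanged for $i<k$, and adds $(-1)^ke'(0)^{-\lceil k/2\rceil}\phi$ to $h_{(k)}|_\Gamma$.

Denote the increments by $\delta$. The operators $X_j$ and $\TP$ preserve the order of vanishing at $\Gamma$. Induction on $i$ in \eqref{rec} therefore shows that $\delta(v,F,h)_{(i)}=O(z^{k-i})$ for $i\le k$, and that
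\[
\delta v^3_{(i+1)}=-\p_3\delta h_{(i)}+O(z^{k-i}),\qquad e'(0)\,\delta h_{(i+1)}=-\p_3\delta v^3_{(i)}+O(z^{k-i})\qquad(i<k).
\]
The claim follows. So the condition of order $k$ can be enforced, without disturbing the earlier ones, by taking $\phi$ to be a fixed multiple of $h_{(k)}|_\Gamma$.

\emph{Step 2: Orders up to three.} Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $k\le3$ define the tangential Fourier multiplier
\[
E_k\phi=\frac{z^k}{k!}\,\chi\big(z(1-\p_1^2-\p_2^2)^{1/2}\big)\phi .
\]
By Plancherel's theorem, $\|E_k\phi\|_4\lesssim|\phi|_{7/2-k}$. If $\phi$ is smooth, then $E_k\phi$ has the form required in Step 1.

Take any smooth approximations of the data, indexed by $\kk$. From $h_0$ and from $F^0_{3j}$ subtract $E_0$ of their traces. These traces tend to zero in $H^{7/2}(\Gamma)$, so convergence in $H^4$ is preserved. Append the columns \eqref{columns}, which tend to zero. Now apply Step 1 with the lifting $E_k$, successively for $k=1,2,3$. The given data are compatible up to order $3$, and zero columns do not change \eqref{rec}. Hence, by Lemma \ref{jets}, the trace $h_{(k)}|_\Gamma$ to be removed tends to zero in $H^{7/2-k}(\Gamma)$. Each correction therefore tends to zero in $H^4$.

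\emph{Step 3: Higher orders.} Fix $\kk$. For $k=4,5,\dots$ in turn, apply Step 1 with the function $\phi\,\chi(z/\epsilon_k)z^k/k!$. Its $H^k$ norm is $O(\epsilon_k^{1/2})$ as $\epsilon_k\to0$, so we can make this norm smaller than $2^{-k}\kk$. The sum of these corrections converges in every $H^m$ and has $H^4$ norm at most $\kk$. The resulting data satisfy all the compatibility conditions.
\end{proof}

\end{document}
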